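\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Determining equations and reduction for stochastic differential
equations with jumps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The determining equations and the reduction theorem of Albeverio, De Vecchi,
Morando and Ugolini, for weak symmetries of SDEs driven by c\`adl\`ag
semimartingales on Lie groups, are given a short proof. A substitution rule,
which follows from the product rule, allows such an SDE to be handled like a
one-step recursion. The transformation to triangular form is then obtained as a
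single composition of flows, without first turning the weak symmetries into
strong ones.
\end{abstract}

\section{Introduction}

Lie's method for ordinary differential equations has two parts: the symmetries
are found by solving linear determining equations, and a solvable algebra of
symmetries is used to replace some of the equations by quadratures \cite{Olver}.
For stochastic differential equations (SDEs) with continuous noise, symmetries
acting on the state alone are used for reduction in \cite{GL,LO}. Weak
symmetries, which also rotate the driving Brownian motion and change its clock,
are studied in \cite{DMU1,DMU2}. The Brownian theory has since been extended to
changes of measure \cite{DMU3,DDMU}.

Albeverio, De Vecchi, Morando and Ugolini \cite{ADMU} carried both parts of the
method over to the geometrical SDEs of Cohen \cite{Cohen}. Such an SDE is given
by a map $\Psi:M\times N\to M$ and is driven by a c\`adl\`ag semimartingale on a
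Lie group $N$. Their main result has two corresponding parts (we use the
numbering of the arXiv version of April 2019). First, the determining equations
are sufficient for a symmetry, and they are necessary when the noise has jumps
of any size \cite[Theorems 5.8, 5.10 and 5.13]{ADMU}. Second, a regular solvable
algebra of symmetries brings $\Psi$ locally to triangular form
\cite[Theorem 5.22]{ADMU}. We prove both, as Theorems \ref{determining} and
\ref{reduction}, without using any lemma of \cite{ADMU}.

There are two principal simplifications. The first concerns the transformation
of solutions. In \cite{ADMU} and its companion \cite{ADMU2}, changes of
variables and changes of noise are treated by separate second order
computations. Here we compute only the differential of a product. This shows
that the functions with zero stochastic differential form an ideal, and hence
that one may substitute in a geometrical SDE exactly as in the recursion
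$x'=\Psi(x,z'z^{-1})$.

The second concerns reduction. The proof in \cite{ADMU}, like those in
\cite{DMU2} and \cite[Corollary 39]{DMU3}, first makes all the symmetries
strong. In \cite{ADMU} this takes a foliation, a flat connection on each leaf,
and the bracket and push-forward of infinitesimal stochastic transformations. We
show that this step can be omitted. Composing the flows of the symmetries on
$M\times N$ gives the chart, the gauge and the time change at once, and no
compatibility condition has to be checked. The proofs also dispense with two
hypotheses: that the first jump of the noise occurs at a positive time
\cite[Lemma 5.9]{ADMU}, and that the gauge and time components of the symmetries
satisfy bracket relations.

Several ingredients are known. The integral \eqref{I} goes back to \'Emery
\cite{Emery} and, on manifolds, to Cohen \cite{Cohen}. The closest result to our
substitution rule is the composition theorem of \v{C}ern\'y and Ruf \cite{CR},
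who develop an algebraic calculus for this integral in vector spaces, with much
less regular integrands. We do not use their theorem. The passage from ideals to
smooth substitutions by Hadamard's lemma is standard for $C^\infty$-rings
\cite[Chapter I]{MR}. Our necessity argument is a shortened form of the
compensator argument in \cite[Lemma 5.9]{ADMU}. The chart on $M$ is the
classical one of \cite[Theorem 2.6]{DMU2}, and its lift to $M\times N$ is in the
spirit of moving frames \cite{FO}.

Section \ref{sde} introduces geometrical SDEs and proves the substitution rule.
Section \ref{sym} contains the determining equations and the reduction theorem.
Section \ref{example} carries out the construction in an example.

\section{Stochastic differential equations with jumps}\label{sde}

Manifolds are embedded in Euclidean spaces, maps between them are smooth, and
filtrations satisfy the usual conditions. We sum over repeated indices, except
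in the exponents of flows.

\subsection{Geometrical SDEs}

Let $S$ be a semimartingale on a manifold $Q\subset\R^d$, that is, a c\`adl\`ag
semimartingale in $\R^d$ such that $S$ and $S_-$ lie in $Q$. A function
$F(s,s')$ on $Q\times Q$ is extended to $s'$ near $Q$ as $F(s,\pi(s'))$, where
$\pi$ is the nearest point projection. Let $F_i$ and $F_{ij}$ be its derivatives
in $s'$, evaluated at $(S_-,S_-)$, and put
\[
F_-=F(S_-,S_-),\qquad \delta F=F(S_-,S)-F_-,\qquad \delta S=S-S_-.
\]
The integral of $F$ along $S$ is the semimartingale
\begin{equation}\label{I}
I(F)=\int F_i\,dS^i+\frac12\int F_{ij}\,d[S^i,S^j]^c
+\sum\bigl(\delta F-F_i\,\delta S^i\bigr),
\end{equation}
with integrals and sum over $(0,t]$. The sum converges absolutely by Taylor's
formula, since $\sum|\delta S|^2<\infty$ and each path stays in a compact subset
of $Q$ on $[0,t]$. The jumps of $I(F)$ are $\delta F$, and its last two terms
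have finite variation. Hence
\begin{equation}\label{bracket}
[I(F),I(G)]=\int F_iG_j\,d[S^i,S^j]^c+\sum\delta F\,\delta G.
\end{equation}
For a function $f$ on $Q$ we have
\begin{equation}\label{ito}
I(f(s))=0,\qquad I(f(s'))=f(S)-f(S_0),
\end{equation}
the second identity being It\^o's formula. Vector valued maps are integrated
componentwise. Adjoining to $S$ components on which $F$ does not depend leaves
$I(F)$ unchanged.

Fix an $m$-dimensional manifold $M$ and a Lie group $N$. Write
$\Delta z=z'z^{-1}$ and $\Delta Z_t=Z_tZ_{t-}^{-1}$.

\begin{definition}\label{solution}
A \emph{geometrical SDE} is a map $\Psi:M\times N\to M$ with $\Psi(x,1_N)=x$. A
semimartingale $S=(X,Z)$ on $M\times N$ is a \emph{solution} until the stopping
time $\zeta$ if
\[
X-X_0=I(\Psi(x,\Delta z))\quad\text{on }[0,\zeta].
\]
\end{definition}

This is the equation of \cite[Definition 2.3]{ADMU}, with the continuous bracket
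in the second order term as in \cite{ADMU2}. We take $\zeta$ finite and $X$
constant after $\zeta$; solutions on the whole half-line are covered by
stopping. Comparing jumps gives
\begin{equation}\label{jump}
X_t=\Psi(X_{t-},\Delta Z_t),\qquad 0<t\le\zeta.
\end{equation}

Besides elementary stochastic calculus we need three standard facts, all of
which are also used in \cite{ADMU}. The last two enter only in the proof of
necessity.
\begin{itemize}
\item[(a)] \emph{Time change} \cite[Chapter X]{Jacod}. Let $\beta$ be adapted,
continuous and strictly increasing from $0$ to $\infty$, with inverse $\alpha$.
The map $S\mapsto S_\alpha=(S_{\alpha_t})_{t\ge0}$ takes
$(\mathcal F_t)$-semimartingales to $(\mathcal F_{\alpha_t})$-semimartingales
and commutes with stochastic integrals, brackets and sums over jumps. It
therefore commutes with $I$.
\item[(b)] \emph{Local existence} \cite[Theorem 2]{Cohen}. Given $\Psi$, $Z$ and
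$x_0\in M$, there is a solution with $X_0=x_0$ until an almost surely positive
stopping time.
\item[(c)] \emph{Compensation} \cite[Theorem II.1.8]{JS}. Let $\mu$ count the
points $(t,\Delta Z_t)$ with $\Delta Z_t\ne1_N$, and let $\nu$ be its
compensator. Then $\mathbb E\,\nu(A)=\mathbb E\,\mu(A)$ for every predictable
set $A\subset\Omega\times[0,\infty)\times N$.
\end{itemize}

\subsection{Geometrical SDEs and substitutions}

For maps $F,G$ on $Q\times Q$, write
\[
F\equiv G\quad\text{if}\quad F_-=G_-\ \text{ and }\ I(F)=I(G).
\]
This is an equivalence relation, and it can be checked componentwise. Along
$(X,Z)$ stopped at $\zeta$, Definition \ref{solution} reads
$x'\equiv\Psi(x,\Delta z)$.

\begin{lemma}[Substitution]\label{substitution}
Let $F,G:Q\times Q\to P$, and let $f$ be a map defined on the manifold $P$. If
$F\equiv G$, then $f(F)\equiv f(G)$.
\end{lemma}

\begin{proof}
Let $A,D$ be real functions on $Q\times Q$ with $D\equiv0$. Since $D_-=0$, the
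product rule gives
\[
(AD)_i=A_-D_i,\qquad (AD)_{ij}=A_-D_{ij}+A_iD_j+A_jD_i,\qquad
\delta(AD)=A_-\,\delta D+\delta A\,\delta D.
\]
By \eqref{I} and \eqref{bracket},
\[
I(AD)=\int A_-\,dI(D)+[I(A),I(D)]=0.
\]
Thus the functions $D\equiv0$ form an ideal.

We may take $f$ real valued and extend it to an open neighborhood $O$ of $P$.
There are smooth functions $g_k$ on $O\times O$ with
$f(p)-f(q)=g_k(p,q)(p^k-q^k)$ (Hadamard's lemma). Indeed, take
$g_k=\int_0^1\partial_kf(q+\lambda(p-q))\,d\lambda$ where the segment $[p,q]$
lies in $O$, take $g_k=(f(p)-f(q))(p^k-q^k)/|p-q|^2$ where $p\ne q$, and combine
the two by a partition of unity. Hence $f(F)-f(G)=g_k(F,G)(F^k-G^k)$ belongs to
the ideal.
\end{proof}

Since $F\equiv G$ implies $(F,s,s')\equiv(G,s,s')$, the map $f$ may also depend
on $s$ and $s'$.

\section{Symmetries and reduction of an SDE with jumps}\label{sym}

As in \cite{ADMU}, a Lie group $\mathcal G$ and the multiplicative group $\R_+$
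act on $N$ by commuting actions $\Xi$ and $\Gamma$ which fix $1_N$. We write
$(g,\rho)\cdot z=\Xi_g(\Gamma_\rho(z))$ for the resulting action of
$\mathcal G\times\R_+$. We also fix a class $\mathcal C$ of driving
semimartingales on $N$; in \cite{ADMU} it consists of those with a given law.

\subsection{Stochastic transformations}

A \emph{stochastic transformation} $T=(\Phi,B,\eta)$ from $M$ to $M'$ consists
of a diffeomorphism $\Phi:M\to M'$ and a map
$h=(B,\eta):M\to\mathcal G\times\R_+$. It defines a diffeomorphism
$\hat T:M\times N\to M'\times N$ and a transformed SDE by
\[
\hat T(x,z)=(\Phi(x),h(x)\cdot z),\qquad
E_T(\Psi)=\Phi\circ\Psi\circ\hat T^{-1}.
\]
Its action on processes is as follows. Put $\tilde X=\Phi(X)$. Let $\bar Z$ and
$\tilde Z$ be the transformed noises $d\bar Z=\Gamma_{\eta(X_-)}(dZ)$ and
$d\tilde Z=\Xi_{B(X_-)}(d\bar Z)$. By definition, they start at $1_N$ and solve
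\begin{equation}\label{noise}
\bar z'\equiv\Gamma_{\eta(x)}(\Delta z)\,\bar z,\qquad
\tilde z'\equiv\Xi_{B(x)}(\Delta\bar z)\,\tilde z.
\end{equation}
(Their existence for all times is part of the setting of \cite{ADMU}; for a
matrix group the equations are linear.) With $\alpha$ the inverse of
$\beta_t=\int_0^t\eta(X_s)\,ds$, set
\[
P_T(X,Z)=(\tilde X_\alpha,\tilde Z_\alpha).
\]
If $(X,Z)$ is considered until $\zeta$, then $P_T(X,Z)$ is considered until
$\beta_\zeta$.

\begin{theorem}\label{transformation}
If $(X,Z)$ solves $\Psi$, then $P_T(X,Z)$ solves $E_T(\Psi)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{substitution} along $S=(X,Z,\bar Z,\tilde Z,\tilde X)$
stopped at $\zeta$. By \eqref{ito}, $\tilde x\equiv\Phi(x)$ and
$\tilde x'\equiv\Phi(x')$. By \eqref{noise},
$\Delta\tilde z\equiv\Xi_{B(x)}(\Delta\bar z)\equiv h(x)\cdot\Delta z$. Thus
\begin{equation}\label{lift}
(\tilde x,\Delta\tilde z)\equiv\hat T(x,\Delta z),
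\end{equation}
and therefore
\[
\tilde x'\equiv\Phi(x')\equiv\Phi(\Psi(x,\Delta z))
=E_T(\Psi)(\hat T(x,\Delta z))\equiv E_T(\Psi)(\tilde x,\Delta\tilde z).
\]
So $(\tilde X,\tilde Z)$ solves $E_T(\Psi)$, and by (a) so does its time change.
\end{proof}

\begin{remark}
In \cite{ADMU} the members of $\mathcal C$ are assumed to have time and gauge
symmetry. The first says that $\bar Z_\alpha\in\mathcal C$. The second then
gives $\tilde Z_\alpha\in\mathcal C$, because by (a) this process is a gauge
transform of $\bar Z_\alpha$. We shall not need these assumptions.
\end{remark}

\subsection{The flow of an infinitesimal transformation}

An \emph{infinitesimal stochastic transformation} $V=(Y,C,\tau)$ consists of a
vector field $Y$ on $M$ and a map $(C,\tau)$ from $M$ to the Lie algebra
$\mathfrak g\oplus\R$ of $\mathcal G\times\R_+$. It generates the local group
$T_a=(\Phi_a,h_a)$ given by
\[
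\partial_a\Phi_a=Y\circ\Phi_a,\qquad
(\partial_ah_a)h_a^{-1}=(C,\tau)\circ\Phi_a,\qquad
\Phi_0=\mathrm{id},\quad h_0=1.
\]
Let $K_\ell$ be the vector fields on $N$ which generate $\Xi$, for a basis of
$\mathfrak g$, and let $H$ generate $\Gamma$. These equations say that
$\hat T_a$ is the flow of the vector field
\[
\hat V=Y+C^\ell(x)K_\ell+\tau(x)H
\]
on $M\times N$. We write $\Phi_a=e^{aY}$ and $\hat T_a=e^{a\hat V}$. The
\emph{determining equations} of \cite{ADMU} are
\begin{equation}\label{DE}
Y^i(\Psi(x,z))-Y^j(x)\,\partial_{x^j}\Psi^i(x,z)
-\tau(x)\,H(\Psi^i)(x,z)-C^\ell(x)\,K_\ell(\Psi^i)(x,z)=0.
\end{equation}

\begin{lemma}\label{flow}
Equations \eqref{DE} hold if and only if
$\Psi\circ e^{a\hat V}=e^{aY}\circ\Psi$ wherever the left side is defined.
\end{lemma}

\begin{proof}
Equations \eqref{DE} read $d\Psi(\hat V)=Y\circ\Psi$. This means that $\Psi$
maps integral curves of $\hat V$ to integral curves of $Y$.
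\end{proof}

\subsection{Symmetries and determining equations}

\begin{definition}\label{symmetry}
A stochastic transformation $T$ of $M$ is a \emph{symmetry} of $\Psi$ if
$P_T(X,Z)$ solves $\Psi$ whenever $(X,Z)$ does and $Z\in\mathcal C$. An
infinitesimal transformation is a symmetry if it generates a one-parameter group
of symmetries. We say that $Z$ has \emph{jumps of any size} if, with positive
probability, the support of $\nu$ is $[0,\infty)\times N$.
\end{definition}

\begin{theorem}[Determining equations]\label{determining}
A stochastic transformation $T$ of $M$ is a symmetry of $\Psi$ if
$E_T(\Psi)=\Psi$. An infinitesimal transformation $V$ generating a one-parameter
group is a symmetry if it satisfies \eqref{DE}. If some $Z\in\mathcal C$ has
jumps of any size, both conditions are also necessary.
\end{theorem}

\begin{proof}
The condition $E_T(\Psi)=\Psi$ means $\Psi\circ\hat T=\Phi\circ\Psi$. By Lemma
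\ref{flow}, the assertions about $V$ follow from those about $T$. Sufficiency is
Theorem \ref{transformation}.

Suppose that $T$ is a symmetry and $\Psi\circ\hat T\ne\Phi\circ\Psi$. By
continuity, these maps differ at every point of a set $U\times O$, where $U$ is
a compact neighborhood of some $x_0$ and $O\subset N$ is open and nonempty. By
(b), there is a solution $(X,Z)$ starting at $x_0$, until some $\zeta>0$.
Stopping it when it leaves $U$, we may assume that $X_{t-}\in U$ for
$0<t\le\zeta$; right continuity keeps $\zeta$ positive. Apply \eqref{jump} to
$(X,Z)$ at time $t$ and to $P_T(X,Z)$ at time $\beta_t$, and compare jumps in
\eqref{lift}. This gives
\[
\Phi(\Psi(X_{t-},\Delta Z_t))=\tilde X_t
=\Psi(\tilde X_{t-},\Delta\tilde Z_t)
=\Psi(\hat T(X_{t-},\Delta Z_t)),\qquad 0<t\le\zeta.
\]
Hence $\Delta Z_t\notin O$ for all these $t$. By (c),
$\nu((0,\zeta]\times O)=0$ almost surely, so $Z$ does not have jumps of any
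size.
\end{proof}

\subsection{Reduction and reconstruction}

\begin{definition}
An SDE $\Psi$ is \emph{triangular} in the first $r$ of the coordinates
$u^1,\dots,u^m$ if there are smooth functions $b^i$ such that
\[
\Psi^i(u,z)=
\begin{cases}
u^i+b^i(u^{i+1},\dots,u^m,z),& i\le r,\\
b^i(u^{r+1},\dots,u^m,z),& i>r.
\end{cases}
\]
\end{definition}

The last $m-r$ components of a solution then satisfy a closed equation. Since
$I(u^i)=0$, the others are recovered in the order $i=r,\dots,1$ as the integrals
$X^i=X^i_0+I(b^i(u^{i+1},\dots,u^m,\Delta z))$.

If $T$ is defined only on an open set $U\subset M$, the domain of $E_T(\Psi)$ is
the open set where $\Psi\circ\hat T^{-1}$ takes values in $U$.

\begin{theorem}[Reduction]\label{reduction}
Let $V_j=(Y_j,C_j,\tau_j)$, $1\le j\le r$, satisfy \eqref{DE}. Suppose that
$Y_1,\dots,Y_r$ span a solvable Lie algebra and are linearly independent at
$x_0$. Then there is a stochastic transformation $T$, from a neighborhood $U$ of
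$x_0$ to an open cube in $\R^m$, such that $E_T(\Psi)$ is triangular in the
first $r$ coordinates on its whole domain.
\end{theorem}

\begin{proof}
A nonzero solvable algebra has a hyperplane containing its derived algebra, and
this hyperplane is a solvable subalgebra. Since \eqref{DE} is linear in $V$, we
may therefore change basis so that the spaces
$\mathfrak h_j=\operatorname{span}(Y_1,\dots,Y_j)$ satisfy
$[\mathfrak h_j,\mathfrak h_j]\subset\mathfrak h_{j-1}$ for $1\le j\le r$.
Choose any vector fields $Y_{r+1},\dots,Y_m$ completing a basis at $x_0$, and
put $V_j=(Y_j,0,0)$ for $j>r$. For $u$ near $0$ in $\R^m$ and all $z\in N$,
define
\begin{equation}\label{R}
R(u,z)=e^{u^1\hat V_1}\cdots e^{u^m\hat V_m}(x_0,z).
\end{equation}
Each factor comes from a local stochastic transformation. So
$R(u,z)=(\phi(u),g(u)\cdot z)$, where $g$ takes values in
$\mathcal G\times\R_+$ and $\phi(u)=e^{u^1Y_1}\cdots e^{u^mY_m}(x_0)$. Since
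$\partial_j\phi(0)=Y_j(x_0)$, the map $\phi$ is a diffeomorphism from a cube
centered at $0$ onto a neighborhood $U_0$ of $x_0$. Define $T$ by
$\Phi=\phi^{-1}$ and $h(x)=g(\Phi(x))^{-1}$. Then $\hat T^{-1}=R$ and
$E_T(\Psi)=\Phi\circ\Psi\circ R$.

For $k<j\le r$, the map
$(e^{aY_k})_*=\exp(-a\operatorname{ad}Y_k)$ on $\mathfrak h_j$ preserves the
affine space $Y_j+\mathfrak h_{j-1}$. Hence the vector
\[
\partial_j\phi(u)=
\bigl((e^{u^1Y_1})_*\cdots(e^{u^{j-1}Y_{j-1}})_*Y_j\bigr)(\phi(u))
\]
is $Y_j$ plus a combination of $Y_1,\dots,Y_{j-1}$. Inverting this triangular
relation, we find that in the chart $\Phi$ the field $Y_j$ is $\partial_{u^j}$
plus a combination of $\partial_{u^1},\dots,\partial_{u^{j-1}}$. Thus
\begin{equation}\label{delta}
Y_j(\Phi^i)=\delta^i_j\quad\text{on }U_0,\qquad j\le\min(i,r).
\end{equation}

Choose a smaller open cube $W$ centered at $0$ such that $U=\phi(W)$ satisfies
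\begin{equation}\label{small}
e^{-v^rY_r}\cdots e^{-v^1Y_1}(U)\subset U_0\qquad\text{for all }v\in W,
\end{equation}
and restrict $T$ to $U$. Fix $i$, put $k=\min(i,r)$, and let $u\in W$ and
$z\in N$ be such that $q=\Psi(R(u,z))\in U$. Applying Lemma \ref{flow} to the
first $k$ factors of \eqref{R} gives
\[
\Psi\bigl(R(0,\dots,0,u^{k+1},\dots,u^m,z)\bigr)
=e^{-u^kY_k}\cdots e^{-u^1Y_1}(q).
\]
The broken integral curve from $q$ to this point stays in $U_0$ by
\eqref{small}. By \eqref{delta}, the coordinate $\Phi^i$ changes along it by
$-u^i$ if $i\le r$, and is constant if $i>r$. Since
$\Phi^i(q)=E_T(\Psi)^i(u,z)$, this is the triangular form, with
\[
b^i=(\Phi^i\circ\Psi\circ R)(0,\dots,0,u^{k+1},\dots,u^m,z).\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{reduction} contains \cite[Theorem 5.22]{ADMU}, where $U$ is
identified with its image in the chart. Indeed, the first component of
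$[V_j,V_k]$ is $[Y_j,Y_k]$, so the $Y_j$ span a solvable algebra whenever the
$V_j$ do.

The symmetries in that theorem are solutions of \eqref{DE}, and are used as such
in its proof \cite[Lemma 5.21]{ADMU}. By Theorem \ref{determining}, this covers
all symmetries in the sense of Definition \ref{symmetry} when the noise has
jumps of any size. For arbitrary noise, Definition \ref{symmetry} alone would
not suffice. Take $M=N=\R$, trivial actions and $Z=0$. Then $(\partial_x,0,0)$
is a symmetry of $\Psi(x,z)=x+xz$. But no chart at $0$ gives $\Psi$ the form
$u+b(z)$, since $\Psi(0,z)=0$ would force $b=0$.
\end{remark}

\section{An example in the plane}\label{example}

Consider the affine SDE $\Psi(x,z)=z_{(1)}x+z_{(2)}$ of
\cite[Section 6]{ADMU}, with $M=\R^2$, $N=GL(2)\times\R^2$ and
$\Xi_B(z)=(Bz_{(1)}B^T,Bz_{(2)})$ for $B\in O(2)$. Let $B_a$ be the rotation
through the angle $a$. Since $\Psi(B_ax,\Xi_{B_a}(z))=B_a\Psi(x,z)$, the
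generator $V_1$ of this group satisfies \eqref{DE}.

Take $x_0=(1,0)$ and $Y_2=x^1\partial_{x^1}+x^2\partial_{x^2}$. Formula
\eqref{R} becomes $R(u,z)=(e^{u^2}B_{u^1}x_0,\Xi_{B_{u^1}}(z))$. Thus
$\Phi(x)=(\arg x,\log|x|)$ and $\Psi(R(u,z))=B_{u^1}w$, where
$w=e^{u^2}z_{(1)}x_0+z_{(2)}$. Hence
\[
E_T(\Psi)(u,z)=\bigl(u^1+\arg w,\ \log|w|\bigr).
\]
Up to the choice of polar coordinates, this is the triangular equation found in
\cite{ADMU}.

\end{document}
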